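\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\bH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\T}{\mathsf T}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Part #1: #2}\par\noindent}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\title{A Dimension-Free Yurinskii Coupling for Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

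\begin{document}
\maketitle

\begin{abstract}
Yurinskii's coupling approximates a sum of random vectors by a Gaussian vector. Cattaneo, Masini and Underwood extended it to approximate martingales in $\ell_p$-norm. We prove a sharp form of their theorem. If the conditional covariances of martingale differences $X_i\in\R^d$ add up to a fixed matrix $\Sigma$, then a single $T\sim\cN(0,\Sigma)$ satisfies $\E\|\sum_iX_i-T\|_q^q\le(Cq)^q\sum_i\E\|X_i\|_2^q$ for all $q\ge3$, where $C$ is universal. We deduce Yurinskii couplings of every order, without moment matching, with the optimal power of $d$ for every $1\le p\le\infty$. In $\ell_\infty$-norm the moment term has no dimension factor, and increments of bounded Euclidean norm give an error of order $\log n$. The results allow martingale approximation errors, random quadratic variations, singular covariances and Gaussian mixture targets.
\end{abstract}

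\section{Introduction}

Let $S$ be a sum of independent zero-mean vectors $X_1,\dots,X_n$ in $\R^d$. Yurinskii's coupling \cite{yur,pollard} gives a Gaussian vector $T$ with the same covariance such that $\P(\|S-T\|_2>\eta)$ is at most of order $d\sum_i\E\|X_i\|_2^3/\eta^3$, up to a logarithm. Its few assumptions have made it a standard tool in nonparametric and high-dimensional inference.

Following \cite{bo,ll}, Cattaneo, Masini and Underwood \cite{cmu} extended the coupling to approximate martingales, all $\ell_p$-norms, singular covariances and Gaussian mixture targets. For bounded increments their error is of order $n^{1/3}$, or $n^{1/4}$ if third conditional moments vanish. Their bound carries a dimension factor in every norm, and their vector $T$ depends on $\eta$.

The simplest case of our main result is as follows. If the $X_i$ are martingale differences whose conditional covariances add up to a fixed $\Sigma$, then there is $T\sim\cN(0,\Sigma)$ with
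\begin{equation}\label{eq:intro}
\E\|S-T\|_q^q\le(Cq)^q\sum_{i=1}^n\E\|X_i\|_2^q\qquad\text{for all }q\ge3.
\end{equation}
We work in the full setting of \cite{cmu} and improve its main theorem in four ways.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Moments of \emph{every order} can be used, with no condition on third or higher conditional moments. For bounded increments, $n^{1/3}$ becomes $\log n$.
\item The \emph{power of the dimension is optimal} for each $p\in[1,\infty]$. For large $p$, including $p=\infty$, the moment term has no dimension factor.
\item The \emph{linear growth in $q$} of the constant in \eqref{eq:intro} is optimal.
\item In our main theorem, \emph{one coupling} serves all norms, moment orders and error levels.
\end{enumerate}

Three recent papers are close to ours. Fang, Koike and Su \cite{fks} bound Wasserstein distances of order $q$ in $\ell_p$-norm for martingales. Without ellipticity of the conditional covariances, they obtain the normalized rate $n^{-1/6}$ from $3q$ moments of the increments and $3q/2$ moments of the quadratic variation. They ask whether the moment conditions, rates and dimension factors can be improved. Proposition~\ref{pro:simple} gives $n^{1/q-1/2}$ and needs $q$ and $q/2$ moments respectively. Bonis \cite{bonis} treats the Euclidean norm. Both \cite{fks} and \cite{bonis} reach $\log n/\sqrt n$ from finitely many moments when the conditional covariances are uniformly elliptic or constant; our results do not contain those bounds. Finally, \cite{cmu2} gives higher-order Yurinskii couplings for independent summands. That work requires approximate matching of higher moments, so its targets are generally not Gaussian.

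For independent scalar summands, \eqref{eq:intro} follows from Sakhanenko's inequality \cite{sak}, which controls all partial sums. For independent vectors, related results include the quadratic Wasserstein bounds of \cite{emz,fsww,ruan} and the bounds on projections for log-concave summands in \cite{fk}. We know of no earlier dimension-free inequality like \eqref{eq:intro} for martingales.

We construct $T$ directly, without Lindeberg's method or Strassen's theorem. First we embed $S$ in a continuous martingale, as Eldan, Mikulincer and Zhai \cite{emz} do for independent sums. The covariance $P$ that remains to be spent is written as $\int_0^\infty P^2(P+\lambda)^{-2}\dd\lambda$, a representation familiar from stochastic localization \cite{eldan,emz}. The key observation is that $P(P+\lambda)^{-1}$ solves a dissipative linear equation, triangular in $\lambda$, with additive forcing. The unforced solution defines $T$. We bound the difference of the two solutions by a weighted energy, in the spirit of Glimm's interaction functional \cite{glimm}, and finish with Burkholder's good-$\lambda$ method \cite{burk}.

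Section~\ref{sec:main} states the results and the matching lower bounds, and Section~\ref{sec:conc} concludes. All proofs are in Appendix~\ref{sec:proofs}.

\subsection{Notation}

For vectors, $\|\cdot\|_p$ is the $\ell_p$-norm. For matrices, $\|\cdot\|_2$ is the spectral norm, $\|\cdot\|_{\rm F}$ is the Frobenius norm and $\preceq$ is the semi-definite order. We write $x_+=\max\{x,0\}$ and use $[W]$ for quadratic variation. The letters $C$ and $c$ denote positive universal constants, and $C_k$ depends only on $k$. Put $c_q=q^2/(q-2)$, so that $c_q\le3q$ for $q\ge3$. As in \cite{cmu}, let $\phi_p(d)=\sqrt p\,d^{1/p}$ for $p<\infty$ and $\phi_\infty(d)=\sqrt{2\log2d}$. Probability spaces are enlarged whenever needed.

\section{Main results}\label{sec:main}

Our setting is that of \cite[Theorem 2.1]{cmu}. Let $\cH_0\subseteq\dots\subseteq\cH_n$ be countably generated $\sigma$-algebras, let $X_1,\dots,X_n$ be square-integrable random vectors in $\R^d$, and put $S=\sum_iX_i$. Define
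\[
\tilde X_i=\E[S\mid\cH_i]-\E[S\mid\cH_{i-1}],\qquad U=S-\sum_{i=1}^n\tilde X_i,\qquad V_i=\Var[\tilde X_i\mid\cH_{i-1}].
\]
For martingale differences, $\tilde X_i=X_i$ and $U=0$. Let $\Sigma\succeq0$ be an $\cH_0$-measurable random matrix, and set
\[
\Omega=\sum_{i=1}^nV_i-\Sigma,\qquad\omega=\lambda_{\max}(\Omega)_+,\qquad L_q=\Big(\sum_{i=1}^n\E\|\tilde X_i\|_2^q\Big)^{1/q}.
\]

\begin{theorem}[Dimension-free coupling for approximate martingales]\label{thm:main}
There exist $T$ with $T\mid\cH_0\sim\cN(0,\Sigma)$, a vector $Z\sim\cN(0,I_d)$ independent of $\cH_n$, and random vectors $D$ and $D'$ such that
\[
S-T=D+D'+(2\omega I_d-\Omega)^{1/2}Z+U
\]
and, simultaneously for all $q>2$, $r\ge2$ and $p\in[1,\infty]$,
\[
\E\|D\|_q^q\le(Cc_qL_q)^q,\qquad\E\|D'\|_p^r\le\big(C\sqrt r\,\phi_p(d)\big)^r\,\E[\omega^{r/2}].
\]
\end{theorem}

The vector $D$ is the error caused by non-Gaussian increments. Its bound involves neither $d$ nor $\Sigma$, and the matrices $V_i$ may be random, singular and non-commuting. The next two terms account for the gap between the quadratic variation and $\Sigma$. They vanish when $\Omega=0$, which gives \eqref{eq:intro}. The term $U$ is the same as in \cite{cmu}, so the mixingale bounds given there apply to it.

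\subsection{User-friendly formulation}

\begin{proposition}[Moment and tail bounds in $\ell_p$-norm]\label{pro:simple}
For all $p\in[1,\infty]$, $q>2$ and $\eta>0$, the vector $T$ of Theorem~\ref{thm:main} satisfies
\begin{align*}
\E\big[\|S-U-T\|_p^q\big]^{1/q}&\le Cc_q\,d^{(1/p-1/q)_+}L_q+C\sqrt q\,\phi_p(d)\,\E\big[\|\Omega\|_2^{q/2}\big]^{1/q},\\
\P\big(\|S-T\|_p>3\eta\big)&\le\bigg(\frac{Cc_q\,d^{(1/p-1/q)_+}L_q}{\eta}\bigg)^q+\frac{C\phi_p(d)^2\,\E\|\Omega\|_2}{\eta^2}+\P\big(\|U\|_p>\eta\big).
\end{align*}
\end{proposition}

Since $T$ does not depend on $\eta$, bounds in probability follow without the diverging factor $R_n$ of \cite[Remark 2.1]{cmu}. Letting $q$ grow gives exponential tails.

\begin{corollary}[Bounded martingale differences]\label{cor:bounded}
Suppose the $X_i$ are martingale differences with $\|X_i\|_2\le b$ and $\Omega=0$. Then, in every dimension and for all $t\ge0$,
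\[
\P\big(\|S-T\|_\infty>Cb(1+\log n+t)\big)\le e^{-t}.
\]
\end{corollary}

\subsection{Yurinskii couplings of every order}

The main theorem of \cite{cmu} uses mixed moments, which can be much smaller than Euclidean moments when $p$ is large. We now give the sharp bound in those terms. For real $k\ge2$, define
\[
\beta_{p,k}=\sum_{i=1}^n\E\big[\|\tilde X_i\|_2^k\|\tilde X_i\|_p\big],\qquad
\alpha(p,k)=\begin{cases}(k+1)/p-1,&1\le p\le2,\\ k/p-1/2,&2\le p\le2k,\\ 0,&2k\le p\le\infty.\end{cases}
\]
For non-random $M\succeq0$, and $Z$ standard Gaussian and independent of $\cH_n$, we keep the quantities
\begin{align*}
\delta_p(M,\eta)&=\P\big(\|((\Sigma+M)^{1/2}-\Sigma^{1/2})Z\|_p\ge\eta\big),\\
\varepsilon_p(M,\eta)&=\P\big(\|(M-\Omega)^{1/2}Z\|_p\ge\eta,\ \Omega\preceq M\big).
\end{align*}

\begin{theorem}[Sharp Yurinskii coupling]\label{thm:yur}
For each $p\in[1,\infty]$, $k\ge2$, $\eta>0$ and non-random $M\succeq0$, there exists $T$ with $T\mid\cH_0\sim\cN(0,\Sigma)$ such that
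\[
\P\big(\|S-T\|_p>6\eta\big)\le C_k\frac{d^{\alpha(p,k)}\beta_{p,k}}{\eta^{k+1}}+\P(\Omega\npreceq M)+\delta_p(M,\eta)+\varepsilon_p(M,\eta)+\P\big(\|U\|_p>\eta\big).
\]
\end{theorem}

Theorem 2.1 of \cite{cmu} has the same form, with first term
\[
\inf_{t>0}\bigg\{2\P(\|Z\|_p>t)+\min\bigg\{\frac{\bar\beta_{p,2}t^2}{\eta^3},\ \frac{\bar\beta_{p,3}t^3}{\eta^4}+\frac{\pi_3t^3}{\eta^3}\bigg\}\bigg\},
\]
where $\bar\beta_{p,k}\ge\beta_{p,k}$ and $\pi_3$ measures the third conditional moments. This is informative only if $t$ exceeds the median of $\|Z\|_p$, which is at least $cd^{1/p}$. As $\alpha(p,k)\le k/p$, Theorem~\ref{thm:yur} implies that result up to a universal constant. It also removes $\pi_3$ and admits every $k$. In the classical case $k=2$, the dimension factors compare as follows.
\[
\begin{array}{l|cccc}
&p=1&p=2&p=4&p=\infty\\\hline
\text{Cattaneo, Masini and Underwood}&d^2&d&\sqrt d&\log 2d\\
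\text{Theorem \ref{thm:yur}}&d^2&\sqrt d&1&1
\end{array}
\]

\subsection{Optimality}

The dimension factors above cannot be reduced, even when the increments are arbitrarily small relative to $\Sigma$. Our example steers a martingale onto a lattice, in the spirit of Bolthausen \cite{bolt}.

\begin{proposition}[Lower bounds]\label{pro:lower}
Let $d\ge1$, $p\in[1,\infty]$, $q>2$ and $k\ge2$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item There are martingales with $\sum_iV_i=I_d$ and $L_q$ arbitrarily small such that every coupling with $T\sim\cN(0,I_d)$ has
$\P\big(\|S-T\|_p\ge c\,d^{(1/p-1/q)_+}L_q\big)\ge2/5$.
\item The same holds with $\beta_{p,k}$ arbitrarily small and the threshold $c\,(d^{\alpha(p,k)}\beta_{p,k})^{1/(k+1)}$.
\item For $q\ge11$, there is a sum $S$ of independent signs such that every coupling with $T\sim\cN(0,\Var S)$ has $\E|S-T|^q\ge(cqL_q)^q$.
\end{enumerate}
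\end{proposition}

The order of the term in $\Omega$ is also correct. Take $\Sigma=0$, and let $S\sim\cN(0,\sigma^2I_d)$ be a sum of many small Gaussian steps. Then $\E\|S-T\|_p=\|\Omega\|_2^{1/2}\E\|Z\|_p$, while $L_q$ is negligible.

\subsection{Stylized example: series regression}

Consider the score $S=\sum_i\psi(W_i)\varepsilon_i$ of a partitioning-based series estimator with $d$ basis functions, where $\sup_w\|\psi(w)\|_2$ is bounded. Suppose the regressors $W_i$ are $\cH_0$-measurable and the errors are martingale differences with conditional variances $\sigma^2(W_i)$. Taking $\Sigma=\sum_i\sigma^2(W_i)\psi(W_i)\psi(W_i)^\T$ gives $\Omega=0$.

If the errors have bounded $q$th moments, then $\|S-T\|_\infty=O_\P(n^{1/q})$. If they are bounded, then $\|S-T\|_\infty=O_\P(\log n)$. The coordinates of $S$ typically have size $\sqrt{n/d}$, so the error is negligible when $d=o(n^{1-2/q})$ or $d=o(n/\log^2n)$ respectively. An error of order $n^{1/3}$ requires $d=o(n^{1/3})$.

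\section{Conclusion}\label{sec:conc}

Yurinskii's coupling for martingales holds at every order without moment matching, and we have determined its dimension factor in every $\ell_p$-norm. Both facts follow from the dimension-free inequality \eqref{eq:intro}. Our results concern the terminal sum only, and we have not optimized the universal constants.

\appendix
\section{Proofs of main results}\label{sec:proofs}

We write $|x|=\|x\|_2$ for vectors and often omit the time index.

\subsection{Preliminary lemmas}

We use the Burkholder--Davis--Gundy inequality in the following form \cite{by}. For a real continuous local martingale $W$ started at zero and $q\ge2$,
\begin{equation}\label{eq:bdg}
\E\sup_t|W_t|^q\le(C\sqrt q)^q\,\E\big[[W]_\infty^{q/2}\big].
\end{equation}

\begin{lemma}[Continuous martingales in $\ell_p$-norm]\label{lem:lp}
Let $W$ be a continuous local martingale in $\R^d$ started at zero. Suppose $[W_j]_t\le w_t$ for all $j$ and $t$, where $w$ is continuous, adapted and non-decreasing. Then, for $r\ge2$,
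\[
\E\sup_t\|W_t\|_p^r\le\big(C\sqrt r\,\phi_p(d)\big)^r\,\E[w_\infty^{r/2}].
\]
\end{lemma}

\begin{proof}
Let $r'=2(r+p)$ if $p<\infty$, and $r'=2(r+\log d)$ if $p=\infty$. Then $\|x\|_p\le e\,d^{1/p-1/r'}\|x\|_{r'}$. Applying \eqref{eq:bdg} to each coordinate gives $\E\|W_\tau\|_p^{r'}\le(C\sqrt{r'}d^{1/p})^{r'}\E[w_\tau^{r'/2}]$ for every bounded stopping time $\tau$. By Lenglart's inequality \cite[Proposition IV.4.7]{ry}, such a domination of a process $X\ge0$ by a continuous increasing process $A$ implies $\E\sup_tX_t^\theta\le\frac{2-\theta}{1-\theta}\E A_\infty^\theta$ for $0<\theta<1$. Take $\theta=r/r'\le1/2$.
\end{proof}

For the rest of this subsection, assume that $\cH_0$ is trivial, $\cH_n$ is finite and the $X_i$ are martingale differences. Fix $\epsilon>0$ and put $\omega_i=\epsilon+\lambda_{\max}(\sum_{j\le i}V_j-\Sigma)_+$. This sequence is predictable and non-decreasing, with $\omega_0=\epsilon$ and $\omega_n=\omega+\epsilon$.

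We select an atom of $\cH_n$ in continuous time, in $n$ stages. Stage $i$ starts from a selected atom of $\cH_{i-1}$ and consists of a \emph{pause} followed by a \emph{run}. The pause has length one, and during it a process $w_t$ moves linearly from $\omega_{i-1}$ to $\omega_i$. Outside pauses, $w$ is constant.

For the run, let $a$ index the atoms of $\cH_i$ inside the selected atom, and let $x_a$ be the value of $X_i$ on $a$. Start the Wright--Fisher diffusion \cite[Chapter 10]{ek}
\[
\mathrm d\pi_a=\sqrt{\pi_a}\dd B_a-\pi_a\sum_{a'}\sqrt{\pi_{a'}}\dd B_{a'}
\]
from the conditional probabilities of these atoms. Here the $B_a$ are independent Brownian motions, and a weak solution suffices. Each $\pi_a$ is a martingale absorbed at $0$ or $1$ in finite time. The run ends when some $\pi_a$ equals $1$, and that atom is selected. It is therefore selected with the correct conditional probability. Let $\zeta$ be the end of the last run.

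During run $i$, set $S_t=\sum_{j<i}X_j+\sum_a\pi_ax_a$, and keep $S_t$ constant outside runs. Thus $S_\zeta=S$. During runs write
\[
\langle f(y)\rangle=\sum_{a\ne a'}\pi_a\pi_{a'}f(x_a-x_{a'}),
\]
and let this be zero at other times. For an interval $I\subseteq(0,\infty)$, put $Q^I=\frac12\langle yy^\T\I\{|y|^2\in I\}\rangle$. We omit the superscript when $I=(0,\infty)$. With $i$ the number of runs started by time $t$, define
\[
P_t=\Sigma+2w_tI_d-\sum_{j\le i}V_j+Q_t.
\]
Finally, let $X_i'$ be a conditionally independent copy of $X_i$ given $\cH_{i-1}$. Let $\nu$ be the sum over $i$ of the laws of $|X_i-X_i'|^2$. Then $\int z^{q/2}\nu(\mathrm dz)\le(2L_q)^q$.

\begin{lemma}[Properties of the embedding]\label{lem:embed}
The process $S_t$ is a continuous martingale with $\mathrm d[S]=Q\dd t$. There are bounded predictable symmetric matrices $N_a^I$, additive in $I$ and zero outside runs, such that the following hold.
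\begin{enumerate}[label=(\roman*),leftmargin=*]
\item During runs, $\mathrm dQ^I=-Q^I\dd t+\sum_aN_a^I\dd B_a$.
\item For every linear map $\cL$ from matrices to a Euclidean space,
\[
\sum_a|\cL(N_a^I)|^2\le\big\langle|\cL(yy^\T)|^2\,\I\{|y|^2\in I\}\big\rangle.
\]
\item If $f\ge0$ and $f(0)=0$, then $\E\int_0^\infty\langle f(|y|^2)\rangle\dd t=\int f\dd\nu$.
\item We have $P\succeq Q+wI_d$, $P_0=\Sigma+2\epsilon I_d$, $P_\zeta=2(\omega+\epsilon)I_d-\Omega$, and
\[
\mathrm dP=-Q\dd t+\sum_aN_a\dd B_a+2I_d\dd w.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For any values $f_a$ we have $\sum_af_a\dd\pi_a=\sum_a\sqrt{\pi_a}(f_a-\bar f)\dd B_a$, where $\bar f=\sum_a\pi_af_a$. Since $Q$ is the covariance of $x_a$ under $\pi$, this gives $\mathrm d[S]=Q\dd t$.

For $a\ne a'$ we have $\mathrm d[\pi_a,\pi_{a'}]=-\pi_a\pi_{a'}\dd t$. Hence (i) holds with $N_a^I=\sqrt{\pi_a}(f_a-\bar f)$, where
\[
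f_a=\sum_{a'}\pi_{a'}(x_a-x_{a'})(x_a-x_{a'})^\T\,\I\{|x_a-x_{a'}|^2\in I\}.
\]
Jensen's inequality gives (ii). The conditional mean of $\pi_a\pi_{a'}$ decays like $e^{-t}$ from the start of a run, which gives (iii). The matrix $Q$ equals $V_i$ at the start of run $i$ and $0$ at its end, so $P$ is continuous. Now (iv) follows from (i) and the definition of $w$.
\end{proof}

We next introduce the linear equation behind the coupling. Let $R_\lambda=(P+\lambda I_d)^{-1}$ and $\bH=L^2((0,\infty);\R^d)$. Put $K_\lambda=Q+\sum_aN_aR_\lambda N_a$, with $K_\infty=Q$. For $f\in\bH$, define
\[
\hat f_\lambda=\int_0^\lambda R_xf_x\dd x,\quad(\cG f)_\lambda=R_\lambda K_\lambda\hat f_\lambda,\quad F_\lambda(f)=\hat f_\lambda^\T K_\lambda\hat f_\lambda,\quad J_\lambda(f)=\sum_a|R_\lambda N_a\hat f_\lambda|^2.
\]
The forms $F_\lambda$ and $J_\lambda$ are non-negative, and $F_0=0$. Since $\partial_\lambda K_\lambda=-\sum_aN_aR_\lambda^2N_a$, we have the energy identity
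\begin{equation}\label{eq:energy}
2f_\lambda^\T(\cG f)_\lambda=\partial_\lambda F_\lambda(f)+J_\lambda(f).
\end{equation}

For $u\in\R^d$, let $s_\lambda=PR_\lambda u=u-\lambda R_\lambda u$. Diagonalizing $P$ shows that
\[
\|s\|_\bH^2=u^\T Pu,\qquad\hat s_\lambda=\lambda R_\lambda u,\qquad\hat s_\infty=u.
\]
It\^o's formula for the matrix inverse and Lemma~\ref{lem:embed}(iv) give
\begin{equation}\label{eq:s}
\mathrm ds_\lambda=-(\cG s)_\lambda\dd t+2\lambda R_\lambda^2u\dd w+\sum_a\xi_{a,\lambda}\dd B_a,\qquad\xi_{a,\lambda}=R_\lambda N_a\hat s_\lambda.
\end{equation}
Note that $\sum_a|\xi_{a,\lambda}|^2=J_\lambda(s)$. Split $s=h+g+v$, where $h$ starts from the initial value of $s$, the processes $g$ and $v$ start from zero, and
\[
\mathrm dh=-\cG h\dd t,\qquad\mathrm dg_\lambda=-(\cG g)_\lambda\dd t+2\lambda R_\lambda^2u\dd w,\qquad\mathrm dv=-\cG v\dd t+\sum_a\xi_a\dd B_a.
\]

All matrix coefficients are bounded and $P\succeq\epsilon I_d$, so $\cG$ is uniformly bounded on $\bH$. Thus $h$ and $g$ are the unique pathwise solutions of linear differential equations, and $v=s-h-g$. These processes are adapted, linear in $u$ and constant after $\zeta$. On bounded time intervals, $s$, $h$, $g$, $v$ and $\xi_a$ are all $O((1+\lambda)^{-1})$ with non-random constants. This justifies the exchanges of integrals and the integrations by parts below.

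For a path $f$ and $0<\mu\le\infty$, define the non-negative quadratic form
\[
\cE_t^\mu(f)=\int_0^\mu|f_{t,\lambda}|^2\dd\lambda+\int_0^t\Big(F_\mu(f)+\int_0^\mu J_\lambda(f)\dd\lambda\Big)\dd t'.
\]
Put $\Xi_t=\int_0^t\int_0^\infty J_\lambda(s)\dd\lambda\dd t'$ and $Y_t=\cE_t^\infty(v)+\Xi_t$.

\begin{lemma}[Construction of the coupling]\label{lem:couple}
There are $T\sim\cN(0,P_0)$, a standard Gaussian $Z$ independent of the selected atom, and a continuous martingale $W$ started at zero, with $S-T=W_\infty+P_\zeta^{1/2}Z$. For every unit vector $u$ and all $t,\mu>0$,
\begin{equation}\label{eq:hg}
[u^\T W]_t\le4Y_t+22w_t,\qquad\cE_t^\mu(h+g)\le11\mu.
\end{equation}
\end{lemma}

\begin{proof}
\step{1}{pathwise energy bounds}
Let $|u|=1$. By \eqref{eq:energy}, $\cE_t^\mu(h)$ is constant in $t$. It is at most $\mu$ because $|s_\lambda|\le1$, and it equals $u^\T P_0u$ when $\mu=\infty$. Since $P\succeq wI_d$,
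\[
\int_0^\mu|\lambda R_\lambda^2u|^2\dd\lambda\le\int_0^\mu\frac{\lambda^2\dd\lambda}{(\lambda+w)^4}=\frac{\mu^3}{3w(\mu+w)^3}.
\]
Again by \eqref{eq:energy}, $\mathrm d\cE^\mu(g)=4\int_0^\mu\lambda g_\lambda^\T R_\lambda^2u\dd\lambda\dd w$. The Cauchy--Schwarz inequality gives
\[
\cE_t^\mu(g)^{1/2}\le\frac2{\sqrt3}\int_0^{w_t}\frac{\mu^{3/2}\dd x}{x^{1/2}(\mu+x)^{3/2}}=\frac4{\sqrt3}\Big(\frac{\mu w_t}{\mu+w_t}\Big)^{1/2}.
\]
Hence $\cE_t^\mu(h+g)\le(1+4/\sqrt3)^2\mu\le11\mu$. Letting $\mu\to\infty$ gives $\cE_t^\infty(g)\le16w_t/3$.

\step{2}{the Gaussian vector}
Define $T_t$ for $t\le\zeta$ by $u^\T T_t=\int_0^t\hat h_\infty^\T\dd S$ for all $u$. Given the past at time $\zeta$, run a Brownian motion $(G,G')$ in $\R^{2d}$ for one unit of time, starting from zero. Choose its covariance so that $u^\T G+\tilde u^\T G'$ has terminal variance
\[
\|s_\zeta(u)+h_\zeta(\tilde u)\|_\bH^2+\int_0^\zeta\!\!\int_0^\infty J_\lambda(h(\tilde u))\dd\lambda\dd t.
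\]
This is possible because the expression is a non-negative quadratic form in $(u,\tilde u)$. Continue $T_t$ by adding $G'$, and let $T$ be its terminal value.

The total quadratic variation of $u^\T T_t$ is $\cE_\zeta^\infty(h)=u^\T P_0u$, which is non-random. So $\exp(\mathrm iu^\T T_t+\frac12[u^\T T]_t)$ is a bounded martingale, and $T\sim\cN(0,P_0)$. The terminal value $G_\infty$ is conditionally $\cN(0,P_\zeta)$, and we set $Z=-P_\zeta^{-1/2}G_\infty$.

\step{3}{the error}
Let $W_t=S_t+G_t-T_t$, where $G_t=0$ before $\zeta$. Until time $\zeta$, the bracket $[u^\T W]$ grows at rate $F_\infty(s-h)$, since $\hat s_\infty=u$. Afterwards it gains $\|s_\zeta-h_\zeta\|_\bH^2+\iint J_\lambda(h)$. As $J_\lambda(h)\le2J_\lambda(s-h)+2J_\lambda(s)$, Part 1 gives
\[
[u^\T W]_t\le2\cE_t^\infty(g+v)+2\Xi_t\le4Y_t+22w_t.\qedhere
\]
\end{proof}

It remains to bound $Y$. Put $\sigma_\lambda=F_\lambda(s)/\lambda$ and $J_\lambda^I=\sum_a|R_\lambda N_a^I\hat s_\lambda|^2$. The superscripts $\le b$ and $>b$ stand for $(0,b]$ and $(b,\infty)$. The symbol $\sum_u$ denotes a sum over the standard basis of $\R^d$.

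\begin{lemma}[Small and large increments]\label{lem:noise}
For all $\lambda,b>0$ we have $J_\lambda(s)\le\sigma_\lambda$, $J_\lambda^{\le b}\le2b\sigma_\lambda/\lambda$, and
\[
\sum_u\E\int_0^\infty J_\lambda^{>b}\dd t\le2\int_{z>b}\min\Big\{\frac z\lambda,\frac{z^2}{\lambda^2}\Big\}\,\nu(\mathrm dz).
\]
\end{lemma}

\begin{proof}
The first bound follows from $R_\lambda^2\preceq R_\lambda/\lambda$. For the second, Lemma~\ref{lem:embed}(ii) gives $J_\lambda^{\le b}\le b\lambda^{-2}\langle(y^\T\hat s_\lambda)^2\rangle=2b\lambda^{-2}\hat s_\lambda^\T Q\hat s_\lambda$.

For the third, split $(b,\infty)$ into its parts $I_1\subseteq(0,\lambda]$ and $I_2\subseteq(\lambda,\infty)$. Then $J_\lambda^{>b}\le2J_\lambda^{I_1}+2J_\lambda^{I_2}$. For either interval $I$,
\[
\sum_uJ_\lambda^I=\sum_a\|\lambda R_\lambda N_a^IR_\lambda\|_{\rm F}^2\le\sum_a\Tr(R_\lambda N_a^IR_\lambda N_a^I).
\]
For $I_1$ this is at most $\lambda^{-2}\langle|y|^4\I\{|y|^2\in I_1\}\rangle$, and we apply Lemma~\ref{lem:embed}(iii).

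For $I=I_2$, we have $Q^I\preceq P$. The trace can therefore only increase when $R_\lambda$ is replaced by $\tilde R=(Q^I+\lambda I_d)^{-1}$. During a run, the non-negative process $\log\det(I_d+Q^I/\lambda)$ has drift
\[
-\Tr(\tilde RQ^I)-\frac12\sum_a\Tr(\tilde RN_a^I\tilde RN_a^I).
\]
So the expected integral of the last sum over a run is at most the expected value of $2\Tr Q^I/\lambda$ at the start of that run. Summing over runs gives $\int_{I_2}(z/\lambda)\,\nu(\mathrm dz)$.
\end{proof}

The next lemma is the main estimate.

\begin{lemma}[Energy of the error]\label{lem:key}
For a unit vector $u$, let $Y^*=\sup_tY_t^2/(Y_t+w_t)$. For all $q>2$,
\[
\sum_u\E\big[(Y^*)^{q/2}\big]\le(Cq)^{q/2}\Big(\frac q{q-2}\Big)^2L_q^q.
\]
\end{lemma}

\begin{proof}
Dots denote derivatives in $t$, and primes denote derivatives in $\lambda$. Let $\kappa=q/2$, and fix a unit vector $u$ and a level $\mu>0$. With $A\ge2$ a universal constant chosen in Part 4, set
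\[
b=\frac\mu{A\kappa},\qquad b_\lambda=b\Big(\frac b\lambda\Big)^{1/\kappa},\qquad\rho_\lambda=\min\Big\{1,\frac{b_\lambda}\lambda\Big\},\qquad\Theta_t=\int_0^t\!\!\int_b^\infty\big(J_\lambda^{>b_\lambda}+J_\lambda^{>b}\big)\dd\lambda\dd t'.
\]
Then $\int_0^\infty\rho_\lambda\dd\lambda=(1+\kappa)b\le\mu$ and $\int_0^\infty\rho_\lambda^2\dd\lambda\le2b$. Use $J_\lambda(s)\le\sigma_\lambda$ for $\lambda\le b$, and $J_\lambda(s)\le2J_\lambda^{\le b_\lambda}+2J_\lambda^{>b_\lambda}$ for $\lambda>b$. Lemma~\ref{lem:noise} then gives
\begin{equation}\label{eq:xi}
\dot\Xi\le4\int_0^\infty\rho_\lambda\sigma_\lambda\dd\lambda+2\dot\Theta.
\end{equation}

\step{1}{a weighted energy}
Let $\chi_\lambda=\lambda u^\T R_\lambda u=1-u^\T s_\lambda$. It increases from $0$ to $1$ in $\lambda$, with $\chi_\lambda'=u^\T PR_\lambda^2u$. By \eqref{eq:s} and \eqref{eq:energy},
\begin{align*}
\mathrm d\chi_\lambda&=\sigma_\lambda\dd t-2\lambda|R_\lambda u|^2\dd w-\sum_au^\T\xi_{a,\lambda}\dd B_a,\\
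\mathrm d|v_\lambda|^2&=\big(J_\lambda(s)-J_\lambda(v)-\partial_\lambda F_\lambda(v)\big)\dd t+2\sum_av_\lambda^\T\xi_{a,\lambda}\dd B_a.
\end{align*}
Let $\varpi$ be the measure on $[\mu,\infty)$ with density $|v_\lambda|^2$ and an additional atom of mass $48\mu$ at $\mu$. Write $|\varpi|$ for its total mass. Define
\begin{align*}
\Phi&=\int(5-\chi_\lambda)\dd\varpi+32\int_0^\infty\rho_\lambda\Big(1-\chi_\lambda+\frac{2\lambda}{\lambda+w}\Big)\dd\lambda,\\
\cD&=F_\infty(v)+F_\mu(v)+\int_\mu^\infty\big(\chi_\lambda'F_\lambda(v)+J_\lambda(v)\big)\dd\lambda+\frac14\int\sigma_\lambda\dd\varpi+\dot\Xi.
\end{align*}
Then $\mu\le4|\varpi|\le\Phi\le5Y+336\mu$. We claim that
\begin{gather}
\mathrm d\Phi\le\big(-\cD+12F_\mu(h+g)+16\dot\Theta\big)\dd t+\frac{\Phi\dd w}{2(\mu+w)}+\sum_am_a\dd B_a,\label{eq:drift}\\
\sum_am_a^2\le C_0\Big(\frac b\mu\Phi\cD+\frac{\Phi^2}\mu\dot\Theta\Big),\label{eq:qv}
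\end{gather}
where $\sum_am_a\dd B_a$ is the martingale part of $\mathrm d\Phi$, and $C_0\ge1$ is universal and independent of $A$.

\step{2}{the drift}
Integration by parts gives
\[
-\int_\mu^\infty(5-\chi_\lambda)\partial_\lambda F_\lambda(v)\dd\lambda\le-4F_\infty(v)+5F_\mu(v)-\int_\mu^\infty\chi_\lambda'F_\lambda(v)\dd\lambda.
\]
The rest of the drift of $|v_\lambda|^2$ contributes at most $5\dot\Xi-4\int_\mu^\infty J_\lambda(v)\dd\lambda$. The $\mathrm dt$ term of $\chi$ contributes $-\int\sigma_\lambda\dd\varpi-32\int\rho_\lambda\sigma_\lambda\dd\lambda$. The covariation of $5-\chi_\lambda$ and $|v_\lambda|^2$ has rate at most
\[
2|v_\lambda|J_\lambda(s)\le\tfrac12|v_\lambda|^2\sigma_\lambda+2J_\lambda(s).
\]
Adding these, the coefficient of $\mathrm dt$ in $\mathrm d\Phi$ is at most
\[
-\cD+\Big(6F_\mu(v)-\frac14\int\sigma_\lambda\dd\varpi\Big)+\Big(8\dot\Xi-32\int_0^\infty\rho_\lambda\sigma_\lambda\dd\lambda\Big).
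\]
We have $F_\mu(v)\le2\mu\sigma_\mu+2F_\mu(h+g)$, and the atom gives $\int\sigma_\lambda\dd\varpi\ge48\mu\sigma_\mu$. So the first bracket is at most $12F_\mu(h+g)$. The second is at most $16\dot\Theta$ by \eqref{eq:xi}.

For the $\mathrm dw$ terms, use $|R_\lambda u|\le(\lambda+w)^{-1}$. The second integral in $\Phi$ contributes a non-positive amount. The first contributes at most $2|\varpi|/(\mu+w)\le\Phi/(2(\mu+w))$. This proves \eqref{eq:drift}.

\step{3}{the martingale part}
We have $m_a=\cL(N_a^{\le b})+\cL(N_a^{>b})+32\int_0^\infty\rho_\lambda u^\T\xi_{a,\lambda}\dd\lambda$, where $\cL=2\cL_1+\cL_2$ and
\[
\cL_1(N)=\int_\mu^\infty(5-\chi_\lambda)v_\lambda^\T R_\lambda N\hat s_\lambda\dd\lambda,\qquad\cL_2(N)=\int u^\T R_\lambda N\hat s_\lambda\dd\varpi.
\]
By Cauchy--Schwarz, the squares of the last terms in $m_a$ sum to at most $Cb\dot\Xi\le Cb\cD$.

For the small increments, fix $y\in\R^d$ and put $\varphi_\lambda=(5-\chi_\lambda)y^\T\hat s_\lambda$. Then $\cL_1(yy^\T)=\int_\mu^\infty\varphi_\lambda\,y^\T\hat v_\lambda'\dd\lambda$, with
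\[
|\varphi_\lambda|\le5|y|,\qquad\varphi_\lambda'=-\chi_\lambda'\,y^\T\hat s_\lambda+(5-\chi_\lambda)\,y^\T PR_\lambda^2u.
\]
Now $(y^\T PR_\lambda^2u)^2\le\chi_\lambda'\,y^\T PR_\lambda^2y$ and $\int_0^\infty PR_\lambda^2\dd\lambda=I_d$. Hence $\int_0^\infty(\varphi_\lambda')^2/\chi_\lambda'\dd\lambda\le36|y|^2$. Integration by parts and Cauchy--Schwarz give
\[
\cL_1(yy^\T)^2\le C|y|^2\Big((y^\T\hat v_\infty)^2+(y^\T\hat v_\mu)^2+\int_\mu^\infty\chi_\lambda'(y^\T\hat v_\lambda)^2\dd\lambda\Big).
\]
Also $\cL_2(yy^\T)^2\le|y|^2|\varpi|\int\lambda^{-2}(y^\T\hat s_\lambda)^2\dd\varpi$. Since $\langle(y^\T\hat f_\lambda)^2\rangle\le2F_\lambda(f)$, Lemma~\ref{lem:embed}(ii) yields
\[
\sum_a\cL(N_a^{\le b})^2\le Cb\big(1+|\varpi|/\mu\big)\cD.
\]

For the large increments, Cauchy--Schwarz and $\mu\ge b$ give $\sum_a\cL_1(N_a^{>b})^2\le25|\varpi|\dot\Theta$. For symmetric $N$, the function $\lambda\mapsto u^\T R_\lambda N\hat s_\lambda$ vanishes at infinity and has derivative $\lambda^{-1}u^\T(I_d-2\lambda R_\lambda)R_\lambda N\hat s_\lambda$. As $\|I_d-2\lambda R_\lambda\|_2\le1$,
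\[
\sup_{\lambda\ge\mu}(u^\T R_\lambda N\hat s_\lambda)^2\le\frac1\mu\int_\mu^\infty|R_\lambda N\hat s_\lambda|^2\dd\lambda.
\]
Thus $\sum_a\cL_2(N_a^{>b})^2\le|\varpi|^2\dot\Theta/\mu$. These bounds and $\mu\le4|\varpi|\le\Phi$ prove \eqref{eq:qv}.

\step{4}{a good-$\lambda$ inequality}
Let $\tau$ be the first time that $Y_t^2/(Y_t+w_t)$ reaches $\mu$. Put $\gamma_t=(1+w_t/\mu)^{-1/2}$, which is non-increasing and at most one. On $\{\tau<\infty\}$, define for $t\ge\tau$
\[
\Psi_t=\gamma_t\Phi_t+\frac12\int_\tau^t\gamma\cD\dd t'+\Big(133\mu-12\int_0^tF_\mu(h+g)\dd t'\Big).
\]
The bracket is at least $\mu$ by \eqref{eq:hg}. By continuity, $Y_\tau\le\mu+\sqrt{\mu w_\tau}$. Hence $\gamma_\tau Y_\tau\le2\mu$ and $\Psi_\tau\le C\mu$.

The factor $\gamma$ cancels the $\mathrm dw$ term in \eqref{eq:drift}. So $\Psi$ has drift at most $-\frac12\gamma\cD+16\dot\Theta$. By \eqref{eq:qv}, its quadratic variation has rate at most
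\[
C_0\Big(\frac{\Psi\gamma\cD}{A\kappa}+\frac{\Psi^2\dot\Theta}\mu\Big).
\]
Choose $A=4C_0$. In It\^o's formula for $\Psi^{4\kappa}$, the terms containing $\cD$ then have a non-positive sum. The remaining drift is at most $C_1\kappa^2\Psi^{4\kappa}\dot\Theta/\mu$, with $C_1$ universal. Therefore
\begin{equation}\label{eq:super}
\Psi_t^{4\kappa}\exp\big(-C_1\kappa^2\Theta_t/\mu\big),\qquad t\ge\tau,
\end{equation}
is a non-negative local supermartingale.

To compare $Y$ with $\Psi$, use $v=s-(h+g)$, $|s_\lambda|\le1$ and \eqref{eq:hg} to get
\[
\int_0^\mu|v_{t,\lambda}|^2\dd\lambda+\int_\tau^t\!\!\int_0^\mu J_\lambda(v)\dd\lambda\dd t'\le24\mu+2(\Xi_t-\Xi_\tau).
\]
It follows that $Y_t\le Y_\tau+24\mu+\Phi_t+3\int_\tau^t\cD\dd t'$, and so $\gamma_tY_t\le26\Psi_t$.

Suppose $Y^*>K^2\mu$ with $K\ge1$. Then some $t\ge\tau$ has $Y_t^2>K^2\mu(Y_t+w_t)$. This forces $Y_t>\mu$, and hence $\gamma_tY_t>K\mu$. Apply the maximal inequality to \eqref{eq:super}, and Markov's inequality to the event $\{\Theta_\infty>\mu/\kappa\}$. For a universal $C_2\ge1$, we obtain
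\begin{equation}\label{eq:good}
\P(Y^*>K^2\mu)\le(C_2/K)^{4\kappa}\,\P(Y^*\ge\mu)+\frac\kappa\mu\E\Theta_\infty.
\end{equation}

\step{5}{conclusion}
Take $K=2C_2^2$, so that $(C_2/K)^{4\kappa}\le K^{-2\kappa}/2$. Integrate \eqref{eq:good} against $\kappa\mu^{\kappa-1}\dd\mu$ over $(0,\bar\mu)$, absorb the first term on the right, and let $\bar\mu\to\infty$. Recalling that $\Theta$ depends on $b=\mu/(A\kappa)$, we find
\[
\E\big[(Y^*)^\kappa\big]\le2K^{2\kappa}\kappa^2(A\kappa)^{\kappa-1}\int_0^\infty b^{\kappa-2}\,\E\Theta_\infty\dd b.
\]
Since $b_\lambda\le b$ for $\lambda\ge b$, Lemma~\ref{lem:noise} gives $\sum_u\E\Theta_\infty\le4\int\Lambda(b,z)\,\nu(\mathrm dz)$, where
\[
\Lambda(b,z)=\int_b^\infty\I\{z>b_\lambda\}\min\Big\{\frac z\lambda,\frac{z^2}{\lambda^2}\Big\}\dd\lambda=\begin{cases}z\big(1+\log(z/b)\big),&b<z,\\ z^{\kappa+2}b^{-\kappa-1},&b\ge z.\end{cases}
\]
Direct integration gives
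\[
\int_0^\infty b^{\kappa-2}\Lambda(b,z)\dd b=\Big(\frac1{\kappa-1}+\frac1{(\kappa-1)^2}+\frac12\Big)z^\kappa\le\Big(\frac q{q-2}\Big)^2z^\kappa.
\]
The lemma follows because $\int z^\kappa\nu(\mathrm dz)\le(2L_q)^q$.
\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $S-U=\sum_i\tilde X_i$, we may assume that $X_i=\tilde X_i$ and $U=0$.

\step{1}{finite filtrations}
Assume first that $\cH_0$ is trivial and $\cH_n$ is finite. Take $T$, $Z$ and $W$ from Lemma~\ref{lem:couple}, and let $Y_j^*$ be $Y^*$ for the $j$th basis vector. Because $Y_t\le Y^*+w_t$, we have $[W_j]_t\le4Y_j^*+26w_t$. Define
\[
D_j=\int_0^\infty\I\big\{[W_j]_t>52w_t\big\}\dd W_j,\qquad D_j'=\int_0^\infty\I\big\{[W_j]_t\le52w_t\big\}\dd W_j.
\]
Whenever the first indicator equals one, $[W_j]_t\le8Y_j^*$. So the first integral has total quadratic variation at most $8Y_j^*$. The second has quadratic variation at most $52w_t$ at each time $t$. By \eqref{eq:bdg} and Lemmas~\ref{lem:key} and~\ref{lem:lp},
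\begin{equation}\label{eq:finite}
\begin{gathered}
S-T=D+D'+\big(2(\omega+\epsilon)I_d-\Omega\big)^{1/2}Z,\\
\E\|D\|_q^q\le(Cc_qL_q)^q,\qquad\E\|D'\|_p^r\le\big(C\sqrt r\phi_p(d)\big)^r\E\big[(\omega+\epsilon)^{r/2}\big].
\end{gathered}
\end{equation}
The construction does not involve $p$, $q$ or $r$. If $\cH_0$ is finite but not trivial, apply it on each atom and add the moment bounds. Then \eqref{eq:finite} holds with $T\mid\cH_0\sim\cN(0,\Sigma+2\epsilon I_d)$.

\step{2}{general filtrations}
By conditioning on a countable $\cH_0$-measurable partition, we may assume that $\Sigma$ is bounded. Choose finite filtrations $(\cH_i^m)_i$ with $\cH_i^m\uparrow\cH_i$ as $m\to\infty$. Put $X_i^m=\E[X_i\mid\cH_i^m]$ and $\Sigma^m=\E[\Sigma\mid\cH_0^m]$.

The $X_i^m$ are martingale differences, satisfy $\E|X_i^m|^q\le\E|X_i|^q$, and converge to $X_i$ in $L^2$. Hence the associated $S^m$, $\Sigma^m$, $\Omega^m$ and $\omega^m$ converge in $L^1$ to $S$, $\Sigma$, $\Omega$ and $\omega$. Moreover,
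\[
\omega^m\le\sum_i\E\big[\|V_i\|_2\mid\cH_{i-1}^m\big],\qquad\|V_i\|_2\le\|\Sigma\|_2+\omega.
\]
So $(\omega^m)^{r/2}$ is uniformly integrable whenever $r\ge2$ and $\E[\omega^{r/2}]<\infty$.

Apply Part 1 with $\epsilon=1/m$. Attach $(T^m,Z^m,D^m,D'^m)$ to the original space using its conditional law given the atom of $\cH_n^m$. Let $\Upsilon$ list $S$, $\Sigma$, $\Omega$ and the indicators of all atoms of all the $\cH_i^m$. The vectors $T^m$, $Z^m$ and $D'^m$ are bounded in $L^2$, and so is $D^m$ by the identity in \eqref{eq:finite}. A subsequence of $(\Upsilon,T^m,Z^m,D^m,D'^m)$ therefore converges in law. Attach the limit $(T,Z,D,D')$ using its conditional law given $\Upsilon$.

The identity in \eqref{eq:finite} and the independence of $Z^m$ from $\Upsilon$ pass to the limit. So do all the moment bounds, by Fatou's lemma and uniform integrability. For $E\in\cH_0^l$ and $m\ge l$,
\[
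\E\big[\I_E\,e^{\mathrm iu^\T T^m}\big]=\E\big[\I_E\,e^{-u^\T\Sigma^mu/2-|u|^2/m}\big].
\]
Taking limits shows that $T\mid\cH_0\sim\cN(0,\Sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:simple} and Corollary~\ref{cor:bounded}]
We have $\|D\|_p\le d^{(1/p-1/q)_+}\|D\|_q$ and $\omega\le\|\Omega\|_2$. Given $\cH_n$, the Gaussian term in Theorem~\ref{thm:main} has coordinate variances at most $3\|\Omega\|_2$. Lemma~\ref{lem:lp}, applied conditionally, bounds its $r$th moment by $(C\sqrt r\phi_p(d))^r\E\|\Omega\|_2^{r/2}$. Take $r=q$ for the moment bound. For the tail bound, take $r=2$ and use Markov's inequality.

For the corollary, take $q=3+\log n+t$. Then $L_q\le eb$ and $c_q\le3q$, so the tail bound is at most $e^{-q}$ when $\eta$ is a large universal multiple of $bq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yur}]
Write $X_i$ for $\tilde X_i$, and abbreviate $\alpha=\alpha(p,k)$ and $\beta=\beta_{p,k}$.

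\step{1}{stopping and truncation}
We use the stopping device of \cite{cmu}. Replace $X_i$ by $X_i\,\I\{\sum_{j\le i}V_j\preceq\Sigma+M\}$. The indicator is predictable, so these are martingale differences, and $\beta$ does not increase. For the new variables, $H=\Sigma+M-\sum_iV_i\succeq0$. On the original event $\{\Omega\preceq M\}$, nothing has changed and $H=M-\Omega$.

If $p\le2$, set $q=k+1$ and $\cK=\R^d$. Then $|x|^q\le|x|^k\|x\|_p$ for all $x$. If $p>2$, set $t=\eta\,d^{-\alpha/(k-1)}$ and
\[
(q,p')=\begin{cases}(2k,\,p),&p\le4k,\\(3k-1,\,8),&p>4k,\end{cases}\qquad\cK=\big\{x:|x|^{q-k}\le t^{q-k-1}\|x\|_p\big\}.
\]
Then $2\le p'\le\min\{p,4k\}$, and
\begin{equation}\label{eq:trunc}
|x|^q\le t^{q-k-1}|x|^k\|x\|_p\ \text{ on }\cK,\qquad\|x\|_{p'}^2\le t^{1-k}|x|^k\|x\|_p\ \text{ off }\cK.
\end{equation}
When $p>4k$, the second bound uses $\|x\|_8^2\le|x|^{1/2}\|x\|_p^{3/2}$.

Let $X_i^\circ$ be $X_i\I\{X_i\in\cK\}$ minus its conditional mean. Put $\Gamma=\sum_i(V_i-\Var[X_i^\circ\mid\cH_{i-1}])$. Then $\Gamma\succeq0$ and $\Gamma_{jj}\le2\sum_i\E[X_{ij}^2\I\{X_i\notin\cK\}\mid\cH_{i-1}]$.

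\step{2}{the retained increments}
Apply Theorem~\ref{thm:main} to the $X_i^\circ$ with target covariance $\Sigma+M$. The covariance gap is $-H-\Gamma\preceq0$, so the term $D'$ vanishes. Splitting the Gaussian term gives
\[
\sum_iX_i^\circ-\tilde T=D+G_1+G_2.
\]
Here $\tilde T\mid\cH_0\sim\cN(0,\Sigma+M)$, and given $\cH_n$ the vectors $G_1$ and $G_2$ are centered Gaussians with covariances $H$ and $\Gamma$. By Part 1, in each of the three ranges of $p$,
\[
\P(\|D\|_p>\eta)\le\frac{C_kd^{(q/p-1)_+}}{\eta^q}\sum_i\E\big[|X_i|^q\I\{X_i\in\cK\}\big]\le\frac{C_kd^\alpha\beta}{\eta^{k+1}}.
\]

\step{3}{the discarded increments}
For $p\le2$ we have $X_i^\circ=X_i$ and $G_2=0$, so let $p>2$. Martingale differences $\Delta_i$ satisfy $\E\|\sum_i\Delta_i\|_{p'}^2\le(p'-1)\sum_i\E\|\Delta_i\|_{p'}^2$; see \cite{pin}. Gaussian moment bounds give $\E[\|G_2\|_{p'}^2\mid\cH_n]\le p'\|(\Gamma_{jj})_j\|_{p'/2}$. The triangle inequality in $\ell_{p'/2}$ and \eqref{eq:trunc} now yield
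\[
\E\Big\|\sum_i(X_i-X_i^\circ)\Big\|_p^2+\E\|G_2\|_p^2\le Cp'\sum_i\E\big[\|X_i\|_{p'}^2\I\{X_i\notin\cK\}\big]\le\frac{Ck\,d^\alpha\beta}{\eta^{k-1}}.
\]
So each of these two vectors has $\ell_p$-norm above $\eta$ with probability at most $C_kd^\alpha\beta/\eta^{k+1}$.

\step{4}{conclusion}
As in \cite{cmu}, write $\tilde T=(\Sigma+M)^{1/2}Z'$ with $Z'$ standard Gaussian and independent of $\cH_0$. Set $T=\Sigma^{1/2}Z'$. On $\{\Omega\preceq M\}$,
\[
S-T=D+\sum_i(X_i-X_i^\circ)+G_2+G_1+(\tilde T-T)+U.
\]
Take a union bound over these six terms. The fourth and fifth contribute at most $\varepsilon_p(M,\eta)$ and $\delta_p(M,\eta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:lower}]
\step{1}{a martingale which ends on a lattice}
Take $0<b\le1$ and orthonormal vectors $u_1,\dots,u_m$. Let the first $n-m$ increments be i.i.d.\ centered Gaussians whose sum $S'$ has covariance $I_d-b^2\sum_ju_ju_j^\T$. Their contributions to $L_q^q$ and $\beta_{p,k}$ vanish as $n\to\infty$.

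The last $m$ increments are $b\,\theta_ju_j$, defined as follows. Let $f$ be the fractional part of $u_j^\T S'/b$. The centered law on $\{-f,1-f\}$ has variance at most $1/4$, and the centered law on $\{-1-f,2-f\}$ has variance at least $2$. Given the past, draw $\theta_j$ from the mixture of these two laws with variance one. Then $|\theta_j|\le2$, $\sum_iV_i=I_d$ and $u_j^\T S\in b\mathbb Z$.

If $T\sim\cN(0,I_d)$, then $u_j^\T T/b$ modulo one has density at most $1+2\sum_{l\ge1}e^{-2\pi^2l^2}<1.01$. Hence $\P(|u_j^\T(S-T)|\le b/8)\le0.26$ in every coupling. By Markov's inequality, with probability at least $2/5$, at least $m/2$ indices satisfy $|u_j^\T(S-T)|>b/8$.

\step{2}{choice of directions}
With standard basis vectors, this event gives $\|S-T\|_p\ge m^{1/p}b/16$. For large $n$ we also have $L_q\le3bm^{1/q}$ and $\beta_{p,k}\le(3b)^{k+1}m$. Taking $m=d$ or $m=1$ proves (i), and proves (ii) for $p\le2$ and for $p\ge2k$.

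For $2<p<2k$, take $m=d$ and the discrete cosine basis, whose entries are at most $\sqrt{2/d}$ in absolute value. Then $\beta_{p,k}\le(3b)^{k+1}d^{1/p+1/2}$ for large $n$. On the event from Part 1, $\|S-T\|_p\ge d^{1/p-1/2}|S-T|\ge d^{1/p}b/16$. This completes (ii). In every case $b$ may be taken arbitrarily small.

\step{3}{dependence on $q$}
Let $S$ be a sum of $n=\lfloor q/11\rfloor$ independent uniform signs. Then $|S|\le n$ and $L_q\le2$, while $\E[|T|^q]^{1/q}\ge\sqrt{nq/e}\ge2n$. Therefore $\E[|S-T|^q]^{1/q}\ge n\ge qL_q/44$.
\end{proof}

\end{document}
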